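# Embeddability as set inclusion in every cardinal

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $\mathcal G$ be the class of graphs in which each neighbourhood has at most one ray up to tail-equivalence. Kojman mapped embeddability on $\mathcal G_\lambda$ homomorphically onto inclusion on $[\mu^{\aleph_0}]^{\le\lambda}$, for regular $\lambda>\mu^+$. We prove:

- Regularity is unnecessary, and for sets of reals the theorem holds in every infinite cardinal.
- If $\mu^{++}<\lambda$, then $\mu^{\aleph_0}$ can be raised to $2^\mu$.
- The complexity of $\mathcal G$ at an uncountable limit cardinal $\lambda$ is exactly $\operatorname{cf}([\lambda^++2^{<\lambda}]^{\le\lambda},\subseteq)$. For singular $\lambda$ this is $\lambda^+$ if $\lambda$ is strong limit, and $2^\lambda$ otherwise.
- The same formula holds at $\aleph_1$ and is independent of ZFC at $\aleph_2$.

When $\lambda$ is a fixed point of the aleph function, or the successor of a singular one, the second and third results use a covering hypothesis that follows from the pcf conjecture.

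## §0 Introduction

Two rays are *tail-equivalent* if they have a tail in common. Let $\mathcal G$ be the class of graphs $G$ in which, for each vertex $v$, any two rays in the neighbourhood $G[v]$ are tail-equivalent. Let $\mathcal G_\lambda$ consist of its members of cardinality $\lambda$, quasi-ordered by subgraph embeddability $\le_w$. Kojman introduced this class to show that a failure of the GCH can force embeddability among graphs to be complicated.

**0.1 Theorem** (Kojman [K, 1.8, 1.10, 2.4]): *If $\mu$ is infinite and $\lambda>\mu^+$ is regular, there is a surjective homomorphism from $\langle\mathcal G_\lambda,\le_w\rangle$ onto $\langle[\mu^{\aleph_0}]^{\le\lambda},\subseteq\rangle$.*

His proof uses the club guessing invariants of Kojman and Shelah [KjS], which require a regular cardinal above $\aleph_1$. At singular cardinals [K] obtains the lower bound $\lambda^++2^{\aleph_0}$ for the complexity, below the first fixed point of second order. Later results at singular cardinals for other classes, such as Shelah's [S3], also rest on covering numbers. We know of no later work on $\mathcal G$ itself.

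The word *tame* below refers to a covering property, defined in 3.1. Every infinite cardinal is tame, except possibly the aleph fixed points and the successors of singular aleph fixed points. Under the pcf conjecture these are tame too.

**0.2 Theorem** (Representation): *Let $\lambda$ be any infinite cardinal, and let $\chi$ be the supremum of the following cardinals:*

*(a) $\lambda^+$ and $2^{\aleph_0}$;*

*(b) $\mu^\nu$, where $\mu^+<\lambda$ and either $\nu=\aleph_0$ or $\beth_\omega(\nu)\le\lambda$;*

*(c) if $\lambda$ is tame, $2^\mu$, where $\mu^{++}<\lambda$.*

*Then there is a surjective homomorphism $\Phi:\langle\mathcal G_\lambda,\le_w\rangle\to\langle[\chi]^{\le\lambda},\subseteq\rangle$.*

Composing with $X\mapsto X\cap\chi'$ gives the same for all $\chi'\le\chi$. Moreover $[\chi]^{\le\lambda}$ is isomorphic to its own $\lambda$-th power, so it also maps onto the reduced powers of [K, 1.10].

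Put $\operatorname{cov}_\lambda(\chi)=\operatorname{cf}([\chi]^{\le\lambda},\subseteq)$. Theorem 0.2 makes this number a lower bound for the complexity, and we prove a matching upper bound.

**0.3 Theorem**: *For every uncountable $\lambda$,*
$$\operatorname{wcp}\mathcal G_\lambda\le\operatorname{cp}\mathcal G_\lambda\le\operatorname{cov}_\lambda(\lambda^++2^{<\lambda}).$$
*Both inequalities are equalities if $\lambda=\aleph_1$, if $2^{<\lambda}\le\lambda^+$, or if $\lambda$ is a tame limit cardinal. For singular $\lambda$ the common value is $\lambda^+$ when $\lambda$ is strong limit, and $2^\lambda$ when $\lambda$ is tame and not strong limit.*

For example, the complexity at $\aleph_\omega$ is $\aleph_{\omega+1}$ if $\aleph_\omega$ is strong limit, and $2^{\aleph_\omega}$ otherwise. Equality in all cardinals is not provable:

**0.4 Theorem**: *Assume the GCH. Let $\mu>\aleph_0$ and $\chi>\mu^{++}$ be regular. In a cofinality preserving extension, $2^\mu=\chi$ and $\operatorname{cp}\mathcal G_{\mu^+}=\mu^{++}$.*

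Section 1 shows that members of $\mathcal G$ carry a closure operation, through which any binary function can be coded. In Section 2 we code a Jónsson algebra, which takes over the role of regularity. Section 3 raises the exponent. Sections 4 and 5 prove Theorems 0.3 and 0.4.

**NOTATION.** An *embedding* is an injection that preserves edges, and a *homomorphism* of quasi-orders is an order preserving map. The *complexity* $\operatorname{cp}\mathcal G_\lambda$ is the least size of a subfamily of $\mathcal G_\lambda$ such that every member of $\mathcal G_\lambda$ is isomorphic to an induced subgraph of one of its graphs. Allowing arbitrary subgraphs gives $\operatorname{wcp}\mathcal G_\lambda$. The letters $\kappa,\lambda,\mu,\nu,\sigma,\theta,\chi$ denote infinite cardinals.

**0.5 Facts**: We use the following known theorems.

1. (Shelah [S]; see [K, 0.3].) If $\theta>\mu^+$ is regular, there is a family $\mathcal C$ of $\theta$ increasing sequences $c=\langle c_\iota:\iota<\mu\rangle$ in $\theta$ such that every club of $\theta$ includes one of them.
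2. (Todorčević [T].) If $\theta$ is the successor of a regular cardinal, some $F:[\theta]^2\to\theta$ maps $[X]^2$ onto $\theta$ for every $X\in[\theta]^\theta$. We call such an $F$ a *Jónsson function*.
3. (Hajnal [H].) If $\lambda^+<\chi$ and $g:\chi\to[\chi]^{\le\lambda}$, there is $Y\in[\chi]^\chi$ with $s\notin g(t)$ for all distinct $s,t\in Y$.
4. (Vopěnka, Pultr, Hedrlín [VPH].) Every set carries a binary relation whose only endomorphism is the identity.
5. (Shelah [S2, 0.1 and 2.10].) Let $\tau$ be singular. Suppose either that $\tau\le\lambda$ is strong limit, or that $\tau<\lambda$ and $|\operatorname{pcf}\mathfrak a|<\tau$ for every set $\mathfrak a$ of fewer than $\tau$ regular cardinals in $(\tau,\lambda)$. Then there are $\kappa<\tau$ and $\mathcal P\subseteq[\lambda]^{<\tau}$, $|\mathcal P|\le\lambda$, such that each member of $[\lambda]^{<\tau}$ is covered by fewer than $\kappa$ members of $\mathcal P$. In the strong limit case it is equal to such a union.
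6. (Shelah [S]; see [AM, 2.23].) If $\aleph_0<\operatorname{cf}\lambda<\lambda$, there is an increasing continuous sequence of cardinals $\langle\lambda_\alpha:\alpha<\operatorname{cf}\lambda\rangle$ with limit $\lambda$ such that $\prod_\alpha\lambda_\alpha^+$ has cofinality $\lambda^+$ modulo bounded sets.

## §1 Ranked graphs and closed sets

The following structure combines a normal spanning forest with the usual rank of a well-founded tree.

**1.1 Definition**: A *ranking* of a graph $G$ assigns to each vertex $v$:

- a finite set $X_v\subseteq G[v]$;
- $R_v$, which is either empty or a ray in $G[v]-X_v$;
- a strict partial order $<_v$ on $G[v]-X_v$ in which the predecessors of each vertex form a finite chain;
- ordinals $\rho_v(u)$, called *ranks*, such that $u<_vu'$ implies $\rho_v(u)>\rho_v(u')$.

We require that the vertices of $R_v$ be $<_v$-minimal, and that each edge of $G[v]-X_v$ either belong to $R_v$ or join $<_v$-comparable vertices.

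A set $W$ of vertices is *closed* if $X_v\cup R_v\subseteq W$ for all $v\in W$, and $u\in W$ whenever $u<_vu'$ with $v,u'\in W$.

A closed set inherits a ranking. The closure $\operatorname{cl}Y$ of a set $Y$ has size at most $|Y|+\aleph_0$, and closure commutes with increasing unions.

**1.2 Claim**: *A graph belongs to $\mathcal G$ iff it has a ranking. In a ranked graph every ray of $G[v]$ is tail-equivalent to $R_v$. If $|G|\le\lambda$, the ranks can be taken below some $\gamma<\lambda^+$.*

*Proof*: Suppose $G$ is ranked. By induction on $\rho_v(u)$, the cone $\{u':u\le_vu'\}$ contains no ray: a tail avoiding $u$ would lie in the cone of one immediate successor of $u$. Hence a ray in $G[v]-X_v$ passes infinitely often from one tree of $<_v$ to another. It can do so only from root to root, along an edge of $R_v$. If it entered a tree and moved above the root, it could never leave. So it has a tail in $R_v$.

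Conversely, let $G\in\mathcal G$. If $G[v]$ is rayless, let $X_v$ and $R_v$ be empty. Otherwise fix a ray $R$ in $G[v]$. A *detour* is a path in $G[v]$ between two distinct vertices of $R$, with no edge and no inner vertex on $R$.

Some finite set $X_v$ meets all detours. Otherwise we could choose disjoint detours, each with both ends beyond those of the previous ones. Rerouting $R$ through them would give an inequivalent ray. Enlarge $X_v$ so that $R_v=R-X_v$ is a tail of $R$.

Delete the edges of $R_v$ from $G[v]-X_v$. What remains is rayless, and each component has at most one vertex of $R_v$. Choose a root in each component, using that vertex when it exists. Whenever $u$ has been chosen in a connected set $C$, choose a neighbour of $u$ in each component of $C-u$ and make it an immediate successor of $u$.

An infinite branch would be a ray. Thus every vertex is eventually chosen, and the forest has a rank function with values below $\lambda^+$. Two adjacent vertices stay in one component until one of them is chosen, so they are comparable. Finally, at most $\lambda$ ranks occur in all. △

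**1.3 Claim**: *Let $W$ be closed and $v\in W$.*

*(a) Every ray in $G[v]$ has a tail in $W$.*

*(b) If $w\in G[v]$ has infinitely many neighbours in $G[v]\cap W$, then $w\in W$.*

*Proof*: Part (a) follows from 1.2. In (b), either $w\in X_v$, or all but finitely many of these neighbours lie $<_v$-above $w$. △

**1.4 Theorem** (Coding): *Let $K$ be an infinite triangle-free graph, and $F$ a partial function from $[K]^2$ to $K$. There is $K^F\in\mathcal G$ of size $|K|$, containing $K$, with the following property. If $f$ embeds $K^F$ in a ranked graph $G$, $W\subseteq G$ is closed and $\{a,b\}\in\operatorname{dom}F$, then*
$$f(a),f(b)\in W\ \Longrightarrow\ f(F\{a,b\})\in W.$$

*Proof*: For each $a\in K$ add three new disjoint rays: $S_a$, of the *first kind*, and $T_a,T'_a$, of the *second kind*. We specify certain triples of rays, called *gates*, each with a vertex called its *hub*.

- For $a\in K$, the triple $(T_a,T'_a,S_a)$ is a gate with hub $a$.
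- Write each pair in $\operatorname{dom}F$ once as $\{a,b\}$, and let $c$ be its value. Then $(S_a,S_b,T_c)$ and $(S_b,S_a,T'_c)$ are gates, each with a new hub of its own.

Fix $\pi:\omega\to\omega$ taking every value infinitely often. For a gate $(P,Q,R)$ with $P=p_0p_1\dots$ and $Q=q_0q_1\dots$, join $q_{4m+2}$ to $p_{4\pi(m)}$ for all $m$. Join the hub to all $p_{4n}$, to all $q_{4m+2}$ and to all of $R$. This defines $K^F$.

No edge joins rays of different kinds. The neighbourhood of the hub of $(P,Q,R)$ is therefore the disjoint union of $R$, some stars and, if the hub is in $K$, some isolated vertices.

Now let $x$ lie on one of the rays, and remove from its neighbourhood the at most two vertices of that ray. What remains consists of hubs and of vertices of other rays of the same kind. The hubs are pairwise non-adjacent, since at most one is in $K$. The ray vertices are pairwise non-adjacent, since their indices agree modulo 4. Each such ray vertex $x'$ is adjacent to only one of these hubs: the rays of $x$ and $x'$ must be the first two entries of its gate, in the order dictated by the indices. So what remains is a disjoint union of stars. Hence $K^F\in\mathcal G$.

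Suppose $W$ includes tails of $f[P]$ and $f[Q]$ for a gate $(P,Q,R)$. Applying 1.3(b) at $f(p_{4n})$ for large $n$ puts the image of the hub in $W$. Then 1.3(a) puts a tail of $f[R]$ in $W$.

If $f(a),f(b)\in W$, then $W$ includes tails of $f[S_a]$ and $f[S_b]$. It therefore includes tails of $f[T_c]$ and $f[T'_c]$, and so contains $f(c)$. △

## §2 Representation without regularity

**2.1 Definition**: An indexed family of graphs $H_t\in\mathcal G$, each of size at most $\lambda$, is *$\lambda$-sparse* if $|\{t:H_t\le_wG\}|\le\lambda$ for every $G\in\mathcal G_\lambda$.

A union of at most $\lambda$ such families is again $\lambda$-sparse.

**2.2 Proposition**: *If $\chi=\lambda^+$, or if $\chi>\lambda^+$ and there is a $\lambda$-sparse family indexed by $\chi$, then $\langle\mathcal G_\lambda,\le_w\rangle$ maps homomorphically onto $\langle[\chi]^{\le\lambda},\subseteq\rangle$.*

*Proof*: It suffices to find a $\lambda$-sparse family $\langle H_t:t<\chi\rangle$ in which each $H_t$ has a connected subgraph that embeds in no other $H_s$. Then put $\Phi(G)=\{t:H_t\le_wG\}$. A given $X\in[\chi]^{\le\lambda}$ is the image of the disjoint union of the $H_t$, $t\in X$, with $\lambda$ isolated vertices.

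Suppose $\chi>\lambda^+$. Make each given graph connected by joining a new vertex to all old vertices with paths of length 2. This creates no triangles, so the graphs stay in $\mathcal G$. Now apply 0.5(3) to $g(t)=\{s:H_s\le_wH_t\}$.

Suppose $\chi=\lambda^+$. As in [DHV] and [K, 1.7], let $D_\alpha$ consist of an apex joined to all vertices of the disjoint union of the $D_\beta$, $\beta<\alpha$. These graphs are rayless. If a graph of size at most $\lambda$ contains $D_\alpha$ for $\lambda^+$ many $\alpha<\lambda^+$, then one vertex serves as apex $\lambda^+$ times, and its neighbourhood has the same property. Iteration gives an infinite complete graph, which is not in $\mathcal G$. So $\langle D_\alpha:\alpha<\lambda^+\rangle$ is $\lambda$-sparse.

Take a relation $R$ on $\lambda$ as in 0.5(4). For $A\subseteq\lambda$, build a connected triangle-free graph $J_A$ on the *main* vertices $\lambda\cup\{*\}$ by adding the following, with all other vertices distinct:

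- infinitely many rays starting at each main vertex;
- a cycle of length 4 through $*$;
- a path from $*$ to each $\alpha$, of length 5 if $\alpha\in A$ and of length 6 otherwise;
- for $(\alpha,\beta)\in R$, a path of length 7 from $\alpha$ to $\beta$, with a pendant edge at the vertex next to $\alpha$.

An embedding $J_A\to J_B$ preserves main vertices, since they are the vertices of infinite degree. Any two of the listed paths have total length more than 7, so each listed path or cycle goes to one of the same sort. Thus the embedding fixes $*$ and induces an endomorphism of $R$. That endomorphism is the identity, so $A=B$.

Choose distinct sets $A_\alpha$, and let $H_\alpha$ be the disjoint union of $D_\alpha$ and $J_{A_\alpha}$. As $J_{A_\alpha}$ contains a ray, it embeds in no $D_\beta$. △

**2.3 Claim**: *There are $2^{\aleph_0}$ countable graphs which form a $\lambda$-sparse family for every $\lambda$.*

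*Proof*: For infinite $A=\{a_0<a_1<\dots\}\subseteq\omega$, take rays
$$P=p_0p_1p_2\dots,\qquad Q=p_{2a_0}z_0p_{2a_1}z_1\dots,$$
where the $z_n$ are new. Join a vertex $v$ to all of $P$ and a vertex $v'$ to all of $Q$. The neighbourhoods of $v,v'$ are $P,Q$, and all other degrees are finite. So the resulting graph $H_A$ is in $\mathcal G$.

Let $f$ embed $H_A$ in a ranked graph. By 1.2, the set of positions on $R_{f(v)}$ occupied by vertices of $R_{f(v')}$ differs finitely from a translate of $\{2a:a\in A\}$. Each pair $(f(v),f(v'))$ therefore accounts for only countably many $A$. △

**2.4 Definition**: A regular $\theta\le\lambda$ is *good for $\lambda$* if there is $\mathcal P\subseteq[\lambda]^\theta$, $|\mathcal P|\le\lambda$, such that every $X\in[\lambda]^\theta$ meets some member of $\mathcal P$ in $\theta$ points.

**2.5 Claim**: *In 1.4, suppose $F$ restricts to a Jónsson function on a set $Y\subseteq K$ whose size $\theta$ is good for $\lambda$. Then each ranked graph $G$ of size $\lambda$ has a family of at most $\lambda$ closed sets of size $\theta$ such that, for every embedding $f:K^F\to G$, one of them includes $f[Y]$.*

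*Proof*: Take the closures of the members of $\mathcal P$. By 1.4, a closed set containing $\theta$ points of $f[Y]$ contains them all. △

In the next proof $\mu^{++}$ is not assumed to be good for $\lambda$. Reading a set of positions along a guessing sequence comes from [KjS] and [K]. Using parameters to name uncountably many positions is as in [S1] and [DS2].

**2.6 Theorem**: *Suppose $\mu^+<\lambda$, and either $\nu=\aleph_0$ or $\beth_\omega(\nu)\le\lambda$. Then there is a $\lambda$-sparse family of size $\mu^\nu$.*

*Proof*: We may assume $\mu^\nu>\lambda$ and, by 2.3, $\mu^\nu>2^{\aleph_0}$. Then $\nu\le\mu$ and $2^{\aleph_0}\le\lambda$.

If $\nu=\aleph_0$, let $\kappa=\aleph_0$. Otherwise use 0.5(5) to choose $\kappa\in[\nu,\beth_\omega(\nu))$ which is the successor of a regular cardinal and is good for $\lambda$. In both cases $2^\kappa\le\lambda$. Put $\theta=\mu^{++}$ and take $\mathcal C$ from 0.5(1).

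Let $K$ be the edgeless graph on the disjoint union of $\theta$, $\mathcal C$ and $Z=\{z_\xi:\xi<\kappa\}$. For $A\in[\mu]^\nu$ fix a surjection $e_A:\kappa\to A$, and define $F_A$ as follows.

- On $[\theta]^2$ it is a Jónsson function.
- On $[Z]^2$ it is a Jónsson function if $\kappa>\aleph_0$. Otherwise $F_A\{z_n,z_{n+1}\}=z_{n+2}$.
- $F_A\{c,z_\xi\}=c_{e_A(\xi)}$ for $c\in\mathcal C$ and $\xi<\kappa$.

We show that the graphs $K^{F_A}$ form a $\lambda$-sparse family. Fix a ranked $G$ of size $\lambda$.

There is a family $\mathcal V$ of at most $\lambda$ closed sets of size at most $\kappa$ such that every embedding of any $K^{F_A}$ sends $Z$ into a member of $\mathcal V$. For uncountable $\kappa$ take the family in 2.5, which does not depend on $A$. For countable $\kappa$ take the closures of pairs.

Generate a second family $\mathcal W$ of closed sets, starting with $G$. For each uncountable $W\in\mathcal W$, fix an enumeration in order type $|W|$ and add the closures of its proper initial segments. These closures have size less than $|W|$, and $|\mathcal W|\le\lambda$. When $\operatorname{cf}|W|=\theta$, fix a continuous chain $\langle W_\alpha:\alpha<\theta\rangle$ of them with union $W$.

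Let $f$ embed $K^{F_A}$ in $G$. Choose $W\in\mathcal W$ of least size with $f[\theta]\subseteq W$. By 1.4 and minimality, the closure of each proper initial segment of $W$ contains fewer than $\theta$ points of $f[\theta]$. Hence $\operatorname{cf}|W|=\theta$, and for club many $\alpha<\theta$,
$$\{\beta<\theta:f(\beta)\in W_\alpha\}=\alpha.$$

Choose $c\in\mathcal C$ inside this club, and $V\in\mathcal V$ including $f[Z]$. For $\iota\in A$, the point $f(c_\iota)$ lies in $\operatorname{cl}(V\cup\{f(c)\})$ by 1.4. Thus
$$A\subseteq\{\iota<\mu:\operatorname{cl}(V\cup\{f(c)\})\text{ meets }W_{c_{\iota+1}}\setminus W_{c_\iota}\}.$$
The right side has size at most $\kappa$ and is determined by $(V,W,c,f(c))$. So at most $\lambda\cdot2^\kappa=\lambda$ sets $A$ occur. △

## §3 From $\mu^{\aleph_0}$ to $2^\mu$

**3.1 Definition**: $\lambda$ is *tame* if, whenever $\mu^{++}<\lambda$, there is a regular $\sigma\ge\mu^{++}$ such that $\sigma^+\le\lambda$ and $\sigma^+$ is good for $\lambda$.

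**3.2 Claim**: *If $\lambda$ is neither an aleph fixed point nor the successor of a singular one, then $\lambda$ is tame. Every $\lambda$ is tame if the pcf conjecture holds, that is, if $|\operatorname{pcf}\mathfrak a|\le|\mathfrak a|$ for all sets $\mathfrak a$ of regular cardinals with $|\mathfrak a|<\min\mathfrak a$.*

*Proof*: If $\lambda$ is the successor of a regular cardinal, take $\sigma^+=\lambda$. Otherwise, given $\mu^{++}<\lambda$, we have $\lambda\in\{\aleph_\delta,\aleph_{\delta+1}\}$ with $\delta$ a limit ordinal and $\mu<\aleph_\delta$.

Any family of at most $\lambda$ subsets of $\lambda$ can be closed under initial segments of fixed enumerations of minimal length, keeping its size at most $\lambda$. Suppose $|X|=\theta$ is regular and some member meets $X$ in $\theta$ points. Then the least size of such a member has cofinality $\theta$.

If $\delta<\aleph_\delta$, apply this to $\{\lambda\}$ and $\theta=\sigma^+$, where $\sigma$ is regular and $\mu^{++}+|\delta|\le\sigma<\aleph_\delta$. The only cardinal up to $\lambda$ of cofinality $\theta$ is $\theta$, so $\theta$ is good.

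If $\delta=\aleph_\delta$, the pcf conjecture lets us apply 0.5(5) with $\tau=\mu^{+\omega}<\lambda$. Use the resulting $\mathcal P$ and $\theta=\mu^{+n}\ge\kappa$, where $n\ge3$. The only cardinal below $\tau$ of cofinality $\theta$ is again $\theta$. △

Sets will now be coded by the intervals of a guessing sequence, as in [KjS] and [S4].

**3.3 Theorem**: *Suppose $\sigma>\mu^+$ is regular and $\theta=\sigma^+$ is good for $\lambda$. Then there is a $\lambda$-sparse family of size $2^\mu$.*

*Proof*: Let $\mathcal C$ be a family of $\mu$-sequences guessing the clubs of $\sigma$, as in 0.5(1). For each $y<\theta$ of cofinality $\sigma$, fix an increasing, continuous and cofinal $e_y:\sigma\to y$. For each $\eta<\theta$ fix an injection $g_\eta:\eta\to\sigma$.

For $A\subseteq\mu$, the graph $K_A$ has vertices $u_\beta$ for $\beta<\theta$, vertices $v_{\alpha,\gamma}$ for $\alpha<\gamma<\theta$, and vertices $b_{y,c}$ for $y$ as above and $c\in\mathcal C$. Join $u_\beta$ to $v_{\alpha,\gamma}$ when $\alpha<\beta<\gamma$. Given $y$ and $c$, write $\varepsilon_\iota=e_y(c_\iota)$ and let $I_\iota$ be the open interval $(\varepsilon_\iota,\varepsilon_{\iota+1})$. Join $b_{y,c}$ to
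$$u_\beta\quad(\iota\in A,\ \beta\in I_\iota)\qquad\text{and}\qquad v_{\varepsilon_\iota,\gamma}\quad(\iota\notin A,\ \gamma\in I_\iota).$$

This graph is triangle-free and has size $\theta$. Let $H_A=K_A^F$, where $F$ is a Jónsson function on all of $K_A$. By 2.5 it suffices to show that a graph $G\in\mathcal G$ with vertex set $\theta$ contains $K_A$ for at most $\theta$ sets $A$.

Say that an ordinal $\varepsilon$ *reflects* a set $B$ of ordinals if $B\subseteq\varepsilon$ or $\sup(B\cap\varepsilon)=\varepsilon$. Let $f:K_A\to G$ be an embedding. There is a club $E\subseteq\theta$ whose members $\varepsilon$ satisfy:

(1) $f(u_\beta)<\varepsilon$ for $\beta<\varepsilon$;

(2) for $\alpha,x,x'<\varepsilon$, the ordinal $\varepsilon$ reflects $\{\gamma:f(v_{\alpha,\gamma})\text{ is adjacent to }x\text{ and }x'\}$.

Choose a limit point $y$ of $E$ of cofinality $\sigma$, and $\eta<\theta$ above all $f(v_{\alpha,y})$, $\alpha<y$. Club many $\xi<\sigma$ satisfy:

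(3) $e_y(\xi)\in E$;

(4) $g_\eta(f(v_{e_y(\zeta),y}))<\xi$ for $\zeta<\xi$;

(5) if $x<\eta$ and $g_\eta(x)<\xi$, then $\xi$ reflects $\{\zeta<\sigma:f(u_{e_y(\zeta)})\text{ is adjacent to }x\}$.

Choose $c\in\mathcal C$ inside this club and put $\beta^*=e_y(\sup c)$. Associate with $f$ the tuple
$$\bigl(y,\ \eta,\ c,\ f(u_{\beta^*}),\ f(b_{y,c})\bigr).$$
There are only $\theta$ such tuples. We show that the tuple determines $A$.

Suppose $f':K_{A'}\to G$ has the same tuple and, by symmetry, that $\iota\in A\setminus A'$. Put $b=f(b_{y,c})=f'(b_{y,c})$ and $x=f'(v_{\varepsilon_\iota,y})$. Then $x$ is adjacent to $f'(u_{\beta^*})=f(u_{\beta^*})$. By (4) for $f'$ we have $g_\eta(x)<c_{\iota+1}$. So, by (5) for $f$, the set
$$Y=\{f(u_\beta):\beta\in I_\iota,\ f(u_\beta)\text{ is adjacent to }x\}$$
is infinite. Since $\iota\in A$, we have $Y\subseteq G[b]$. By (1) and (3) for $f$, also $Y\subseteq\varepsilon_{\iota+1}$.

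Any two members of $Y$ are adjacent to $f'(v_{\varepsilon_\iota,y})$, and $y>\varepsilon_{\iota+1}$. By (2) and (3) for $f'$, both are adjacent to $f'(v_{\varepsilon_\iota,\gamma})$ for infinitely many $\gamma\in I_\iota$. These vertices lie in $G[b]$, because $\iota\notin A'$.

Thus any two members of the infinite set $Y$ have infinitely many common neighbours in $G[b]$. Extending two finite paths alternately, we obtain two disjoint rays in $G[b]$. This contradicts $G\in\mathcal G$. △

*Proof of Theorem 0.2*: Take the union of the families supplied by 2.3, by 2.6 and, for tame $\lambda$, by 3.3. There are at most $\lambda$ of these families, so their union is $\lambda$-sparse. Apply 2.2. △

## §4 The exact complexity

Komjáth and Shelah [KS] bounded the complexity of graphs without large cliques by arranging graphs with rank functions along a tree. We follow that plan. For universal families of rayless graphs, see Aurichi and Pinto [AP].

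**4.1 Definition**: A family of ranked graphs $K_i$ is *coherent* if:

(a) the common vertices of any two members form a closed set in both, and both induce the same ranked graph on it;

(b) every triangle of the union has all its vertices in one member.

**4.2 Claim**: *The union of a coherent family is a ranked graph, and each member is an induced subgraph of it.*

*Proof*: By (a), the members are induced subgraphs, and $X_v,R_v$ are the same in all members containing $v$. Likewise the rank and the chain of $<_v$-predecessors of a neighbour $u$ are the same in all members containing $v$ and $u$. By (b), each edge in the neighbourhood of $v$ lies in some $K_i[v]$. So 1.1 holds in the union. △

At singular cardinals we must also limit the number of small sets of ranks.

**4.3 Claim**: *For uncountable $\lambda$ there is a family $\mathcal Q$ of at most $\lambda^++2^{<\lambda}$ sets of ordinals, each of size less than $\lambda$, with the following property. Every $G\in\mathcal G_\lambda$ has a ranked copy on $\lambda$ in which the closed proper initial segments are cofinal, and each of them takes its ranks from a member of $\mathcal Q$.*

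*Proof*: For regular $\lambda$ take $\mathcal Q=[\lambda^+]^{<\lambda}$.

Suppose $\kappa=\operatorname{cf}\lambda<\lambda$. Fix an increasing continuous sequence of cardinals $\langle\lambda_\alpha:\alpha<\kappa\rangle$ with limit $\lambda$ and $\lambda_0>\kappa$. If $\kappa>\aleph_0$, choose it as in 0.5(6). For $o\in\prod_\alpha\lambda_\alpha^+$, an *$o$-chain* on a well-ordered set $T$ is a non-decreasing sequence $\langle T_\alpha:\alpha<\kappa\rangle$ with union $T$ and $\operatorname{otp}T_\alpha\le o(\alpha)$. We first prove:

$(*)$ *For each $o$ and each $\gamma<\lambda^+$ there is a well-ordered set $Q$ with a non-decreasing sequence of subsets $Q_\alpha$, $|Q_\alpha|\le\lambda_\alpha$, such that for every $o$-chain on a set $T$ of type at most $\gamma$, some strictly increasing map $T\to Q$ sends each $T_\alpha$ into $Q_\alpha$.*

Fix $o$ and use induction on $\gamma$. The case $\gamma\le1$ is trivial. Otherwise write $\gamma$ as a sum of $\tau$ smaller ordinals, where $\tau=2$ for successor $\gamma$ and $\tau=\operatorname{cf}\gamma<\lambda$ for limit $\gamma$. Let $Q'$ be the ordered sum of their solutions, and $Q'_\alpha$ the union of the $\alpha$-th subsets. Then $Q'$ has the required embedding property, and $|Q'_\alpha|\le\lambda_\alpha+\tau$. If $\tau\le\lambda_0$ we are done.

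Otherwise $\lambda_\beta<\tau\le\lambda_{\beta+1}$ for some $\beta$, since $\tau$ is regular and $\lambda_\alpha$ is singular for limit $\alpha$. Thus $o(\beta)<\tau\le\gamma$. Let $P,\langle P_\alpha\rangle$ be a solution for $o(\beta)$.

Form $Q$ from $P_\beta$ by inserting a copy of $Q'$ immediately before each point, and one more at the end. For $\alpha\le\beta$ put $Q_\alpha=P_\alpha$. For $\alpha>\beta$, let $Q_\alpha$ consist of $P_\beta$ and all copies of $Q'_\alpha$. These sets have the right sizes.

Given an $o$-chain on $T$, take a suitable map $\phi:T_\beta\to P_\beta$ for the chain $\langle T_\alpha\cap T_\beta\rangle$, and a suitable map $\psi:T\to Q'$. Extend $\phi$ by sending $t\notin T_\beta$ to $\psi(t)$ in the copy preceding $\phi(t')$, where $t'$ is the first point of $T_\beta$ above $t$. If there is no such point, use the last copy. This proves $(*)$.

Now rank $G\in\mathcal G_\lambda$ and write it as an increasing union of closed sets $G_\alpha$ with $|G_\alpha|\le\lambda_\alpha$. Let $T_\alpha$ be the set of ranks occurring in $G_\alpha$. These sets form an $o$-chain for some $o$ in a fixed family of size at most $\lambda^++2^{<\lambda}$:

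- if $\kappa=\aleph_0$, arrange $|G_n|<\lambda_n$ and use $o(n)=\lambda_n$;
- if $\kappa>\aleph_0$, use the cofinal family of 0.5(6), with all its modifications on bounded sets.

Let $\mathcal Q$ consist of the sets $Q_\alpha$ for these $o$ and all $\gamma<\lambda^+$, identifying each $Q$ with an ordinal. Change the ranks of $G$ by the map in $(*)$. Finally, enumerate $G$ so that each $G_\alpha$ is an initial segment. △

**4.4 Theorem**: *For uncountable $\lambda$, some $U\in\mathcal G$ of size at most $\lambda^++2^{<\lambda}$ contains every member of $\mathcal G_\lambda$ as an induced subgraph.*

*Proof*: Consider all ranked graphs $M$ on $\lambda$ as in 4.3. Rename the vertex $v$ of $M$ as $(v,M{\restriction}\delta)$, where $\delta$ is the least closed initial segment containing $v$. There are at most $\lambda^++2^{<\lambda}$ names.

If $M$ and $M'$ give $v$ the same name, they agree on this $\delta$ and give all its points the same names. Hence 4.1(a) holds for the renamed graphs. In a triangle of their union, take the vertex with the largest first coordinate. Any member containing it contains the other two vertices, so 4.1(b) holds. Let $U$ be the union. △

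*Proof of Theorem 0.3*: The subgraphs of $U$ induced on a cofinal family of sets of size $\lambda$ give the upper bound.

A surjective homomorphism sends cofinal sets to cofinal sets. So $\operatorname{wcp}\mathcal G_\lambda\ge\operatorname{cov}_\lambda(\chi)$ for the $\chi$ of 0.2. In each of the three listed cases $\chi=\lambda^++2^{<\lambda}$.

For strong limit $\lambda$ the value is $\operatorname{cov}_\lambda(\lambda^+)=\lambda^+$. If $\lambda$ is singular and not strong limit, then $\chi=2^{<\lambda}\ge\lambda^{\operatorname{cf}\lambda}>\lambda$, and
$$2^\lambda=\chi^{\operatorname{cf}\lambda}\le\operatorname{cov}_\lambda(\chi)\cdot\lambda^{\operatorname{cf}\lambda}=\operatorname{cov}_\lambda(\chi)\le2^\lambda.\qquad\triangle$$

At $\lambda=\aleph_0$, Theorem 0.2 gives $\operatorname{wcp}\mathcal G_{\aleph_0}=\operatorname{cp}\mathcal G_{\aleph_0}=2^{\aleph_0}$.

## §5 Successor cardinals

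We prove Theorem 0.4. Forcing a small universal family by embedding all earlier structures at each stage goes back to Shelah [S1] and Džamonja and Shelah [DS1], who treat first order classes in this way.

Put $\lambda=\mu^+$. Add $\chi$ Cohen subsets of $\lambda$. The branches of $2^{<\lambda}$ then give sets $B_i\in[\lambda]^\lambda$, $i<\chi$, with pairwise bounded intersections. Next add $\chi$ Cohen subsets of $\mu$. We now have $\mu^{<\mu}=\mu$ and $2^\mu=2^\lambda=\chi$.

Fix $\gamma<\lambda^+$ and an injection $g:\gamma\to\lambda$. List as $M_i$, $i<\chi$, all ranked graphs on $\lambda$ with ranks below $\gamma$. Equip each with the partial operation
$$m(a,a')=\text{the least common neighbour of }a\text{ and }a',$$
where $a=a'$ is allowed. In this section closed sets must also be closed under $m$, and the members of a coherent family must agree on $m$ where they overlap.

Choose non-decreasing maps $h_i:\lambda\to B_i$ such that:

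(1) for each $\varepsilon<\lambda$, the set $\{a:h_i(a)<\varepsilon\}$ is closed in $M_i$, is included in $\varepsilon$, and has its ranks mapped into $\varepsilon$ by $g$.

For this, take the least closed initial segment $\delta>a$ whose ranks $g$ maps into $\delta$, and put $h_i(a)=\min(B_i\setminus\delta)$.

A *point* is a member of $\lambda\times\mu$. Its *height* is its first coordinate.

**5.1 Definition**: A condition in $\mathbb Q_\gamma$ is a family $\langle f_i:i\in I\rangle$ with $I\in[\chi]^{<\mu}$. Each $f_i$ maps a closed subset of $M_i$ of size less than $\mu$ injectively to points, and $f_i(a)$ has height $h_i(a)$. Let $K_i$ be its image with the transported structure. We require:

(2) the $K_i$ form a coherent family;

(3) if $x,x'\in K_i$ have a common neighbour $y$ in the union which is lower than both, then $m(x,x')$ is defined in $K_i$ and is no higher than $y$.

Conditions are ordered by extension.

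Given (2), an instance of (3) holds automatically if some $K_j$ contains $x,x',y$. Unions of descending sequences of length less than $\mu$ are conditions.

We can add any vertex to $\operatorname{dom}f_i$ by taking the closure and sending the new vertices to fresh points. The overlaps do not change. Every edge at a fresh point lies in $K_i$, so (2) and (3) persist. Thus $\mathbb Q_\gamma$ adds a ranked graph of size $\lambda$ containing every $M_i$ as an induced subgraph.

Call conditions $p,q$ *twins* if there are $\varepsilon<\lambda$ and a bijection $\pi$, from the indices and points of $p$ to those of $q$, such that:

- $\pi$ fixes the common indices, and $B_i\cap B_j\subseteq\varepsilon$ for distinct common indices $i,j$;
- $p$ and $q$ use the same set $Z$ of points of height below $\varepsilon$, and $\pi$ fixes $Z$ pointwise;
- the set $P$ of remaining points of $p$ lies entirely lower than the set $Q$ of remaining points of $q$;
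- $\pi$ is a graph isomorphism from each $K_i^p$ onto $K^q_{\pi i}$, and preserves the ranking and $m$ on $K_i^p\cap Z$;
- for common $i$, the inverses of $f_i^p$ and $f_i^q$ agree on $Z$.

**5.2 Claim**: *Twins are compatible.*

*Proof*: For each common $i$, extend the injection $f_i^p\cup f_i^q$ to the closure of its domain. Use fresh points, different for different $i$. Keep the other maps unchanged, and call the resulting images $K_i$.

A point outside $Z$ lies in at most one $K_i$ with $i$ common. Every edge with a fresh end, and every edge between $P$ and $Q$, lies in such a $K_i$. Edges within $Z\cup P$ belong to $p$, and edges within $Z\cup Q$ belong to $q$.

The overlap of two members indexed in $p$ is unchanged, and likewise for $q$. If $k$ is an index of $p$ only and $\pi l$ is an index of $q$ only, their overlap is $K_k^p\cap K_l^p\cap Z$. By (1) and the properties of $\pi$, it is closed in both and has the same structure in both. So 4.1(a) holds.

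We record a consequence of (3).

(†) *Let $i$ be common, $x\in K_i\cap P$ and $z\in K_i\cap Q$. If $y\in Z$ is adjacent to both, then so is some $w\in K_i\cap Z$ no higher than $y$.*

Indeed, $y$ is adjacent in $p$ to $x$ and $\pi^{-1}z$. Take $w=m(x,\pi^{-1}z)$, which lies in $Z$ by (3), and apply $\pi$.

Consider a triangle. If it has a fresh vertex, it lies in one $K_i$. If it is within $Z\cup P$ or $Z\cup Q$, it belongs to $p$ or $q$. Otherwise it has an edge $xz$ with $x\in P$ and $z\in Q$, lying in some $K_i$ with $i$ common. If the third vertex is in $P\cup Q$, it lies in $K_i$ too.

The third vertex cannot be in $Z$. If it were, take $w$ from (†). Since $X_w\cup R_w\subseteq Z$, the adjacent vertices $x,z$ would be $<_w$-comparable. But $x<_wz$ would put $x$ in the closed set $K_i^q$, and $z<_wx$ would put $z$ in $K_i^p$. This proves (2).

For (3), let $x,x'\in K_i$ have a lower common neighbour $y$. If one of the three is fresh, all lie in one member. If all are in $Z\cup P$ and $i$ is an index of $p$, use (3) for $p$. If all are in $Z\cup P$ and $i$ is not an index of $p$, then all are in $Z$, and we use (3) for $q$. The case $Z\cup Q$ is symmetric.

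In the remaining case the three points meet both $P$ and $Q$. Then $y\notin Q$, and we may assume $x'\in Q$. If $y\in Z$, then $x\in P$, the index $i$ is common, and (†) applies. If $y\in P$, the edge $yx'$ lies in some $K_j$ with $j$ common. When $x\in Q$, the edge $yx$ also lies in $K_j$. When $x\in P$, the index $i$ is common, so $i=j$. Either way $K_j$ contains all three points. △

*Proof of Theorem 0.4*: Iterate the forcings $\mathbb Q_\gamma$, $\gamma<\lambda^+$, with supports of size less than $\mu$. The iteration is closed under descending sequences of length less than $\mu$.

Call a condition *determined* if each coordinate in its support is a ground model object, and the preceding part of the condition decides its structures $K_i$. These conditions are dense: decide the data on the current support, repeat $\omega$ times, and take unions.

Given $\lambda$ determined conditions, use $\mu^{<\mu}=\mu$ to thin them out so that the following form $\Delta$-systems: their supports, their sets of pairs (coordinate, index), and their sets of heights. Choose $\varepsilon<\lambda$ above the root heights and above $B_i\cap B_j$ for all distinct root indices. Thin out again so that the non-root sets of heights lie above $\varepsilon$, one after another.

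By (1), the preimages and coded ranks of the parts below $\varepsilon$ are themselves below $\varepsilon$. Hence, on the root coordinates, there are at most $\mu$ possibilities for those parts together with the isomorphism types of the indexed families of graphs. Two of the conditions are therefore twins at every common coordinate. By 5.2 we can build a common extension by induction on the coordinates, with support the union of their supports.

So the iteration and its initial segments have the $\lambda$-chain condition and dense subsets of size at most $\chi$. Cofinalities are preserved, and $2^\mu=2^\lambda=\chi$ throughout.

In the final model, every member of $\mathcal G_\lambda$ has a ranked copy on $\lambda$. This copy appears at an intermediate stage and has its ranks bounded below $\lambda^+$. It is therefore an induced subgraph of one of the $\lambda^+$ generic graphs. These graphs keep their rankings, so they remain in $\mathcal G$. The reverse inequality $\operatorname{cp}\mathcal G_\lambda\ge\lambda^+$ follows from 0.2. △

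**Discussion.** By 0.4, the hypothesis $\mu^{++}<\lambda$ in 0.2(c) cannot be weakened to $\mu<\lambda$. Nor can $\mu=\lambda$ be allowed in 0.2(b). In Magidor's model [Ma], $\aleph_\omega$ is strong limit and $\aleph_\omega^{\aleph_0}>\aleph_{\omega+1}$, while the complexity there is $\aleph_{\omega+1}$ by 0.3.

We have not decided whether 0.2(c) holds for $\lambda=\mu^{++}$, whether 0.2(b) holds for $\lambda=\mu^+$ with $\mu$ singular, or whether tameness can be dropped at the aleph fixed points and their successors.
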